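# Late-time imaginary part of the heavy-quark potential in Gribov-Zwanziger approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** The imaginary part of the potential between two static quarks is derived analytically from the one-loop resummed gluon propagator in the Coulomb-gauge Gribov-Zwanziger approach. Since the group velocity of a Gribov gluon vanishes at finite momentum, the Landau damping is logarithmically singular, and the static limit used in the earlier calculation is infinite at any nonzero temperature. The Wilson loop itself is well defined and decays like $\exp(-At\ln t)$. The coefficient $A$ and the constant accompanying the logarithm are obtained for arbitrary temperature, Gribov mass and distance. At weak coupling and fixed ratio of Gribov mass to temperature, the decay defines a finite imaginary potential in closed form. It is of order $g^2T\ln(1/g)$, parametrically larger than the hard-thermal-loop result.

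---

A heavy quark moves slowly inside a quarkonium, and its mass, momentum and binding energy are well separated. This separation reduces Quantum Chromodynamics (QCD) to an effective theory in which the pair obeys a Schrödinger equation, with a potential fixed by the late-time behavior of a Wilson loop [1].

In a quark-gluon plasma, scattering on thermal partons damps the Wilson loop and makes the potential complex. The imaginary part was calculated with hard-thermal-loop (HTL) resummation [2–4], where it is of order $g^2T$, and the calculation has been extended beyond leading order [5]. Lattice simulations find a sizable imaginary part and relate it to the quarkonium widths [6], see Ref. [7] for a review. This motivates calculations which include the infrared dynamics of gluons.

The Gribov-Zwanziger (GZ) approach does so by restricting the path integral to fields with a positive Faddeev-Popov operator [8,9]. In Coulomb gauge the transverse propagator becomes

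$$
D_{ij}(k)=\frac{T_{ij}(\mathbf k)}{k_4^2+\epsilon_k^2},\qquad \epsilon_k=\sqrt{k^2+\frac{m_G^4}{k^2}},
\tag{1}
$$

with $T_{ij}=\delta_{ij}-k_ik_j/k^2$ and the Gribov mass $m_G$. This form of $\epsilon_k$ is supported by lattice data [10]. It has its minimum $M=\sqrt2\,m_G$ on the sphere $k=m_G$.

Golterman et al. [11] used (1) to calculate the one-loop potential in vacuum. Wu, Huang, Zhao and Zhuang [12] extended the calculation to finite temperature and reported numerically a finite imaginary part, much larger than the HTL one. An enhancement was later found also in Landau gauge [13]. Both thermal calculations take the limit of zero energy transfer. We show in this paper that in Coulomb gauge this limit does not exist, and we derive what replaces it, Eqs. (23) and (28).

The origin is the van Hove singularity at the minimum of $\epsilon_k$. Such singularities are familiar from rotons [14], Rashba bands [15] and plasminos [16]. A decay of the type $\exp(-At\ln t)$ was found by Blaizot and Iancu [17] for fast electrons in hot QED. There it comes from unscreened magnetic fields, while here the charges are static and the interaction is electric. We calculate first the Landau damping at finite frequency, then the Wilson loop with the fully resummed propagator, and finally the potential at weak coupling.

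We work in the approximation of Ref. [12], with one gluon loop and $N_f<11N_c/2$ massless quark loops summed on a chain. The values of $T>0$ and $m_G>0$ are arbitrary, so any solution of the gap equation can be inserted. Writing the temporal propagator at complex frequency $z$ as $g^2N_cD_{00}=1/\Delta$, one has [11,12]

$$
\begin{aligned}
\Delta(z,p)&=p^2\left[\frac1{g^2N_c}-J_1(p)\right]+\chi_G(z,p)+\chi_Q(z,p),\\
J_1(p)&=\frac{3p_ip_j}{p^2}\int_{\mathbf k}\frac{T_{ij}(\mathbf k)}{2\epsilon_kq^2}\coth\frac{\epsilon_k}{2T},
\end{aligned}
\tag{2}
$$

where $\int_{\mathbf k}=\int d^3\mathbf k/(2\pi)^3$ and $\mathbf q=\mathbf k-\mathbf p$. The function $\chi_G$ is $p^2J_2$ of these references. After the Matsubara summation and symmetrization in $k$ and $q$, the loops read

$$
\begin{aligned}
\chi_G&=\int_{\mathbf k}\frac{1+\cos^2\theta}{4\epsilon_k\epsilon_q}\left[\epsilon_+^2\epsilon_-\frac{f_B(\epsilon_q)-f_B(\epsilon_k)}{\epsilon_-^2-z^2}+\epsilon_-^2\epsilon_+\frac{1+f_B(\epsilon_k)+f_B(\epsilon_q)}{\epsilon_+^2-z^2}\right],\\
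\chi_Q&=\frac{N_f}{N_c}\int_{\mathbf k}\Bigg[(1+\cos\theta)(k-q)\frac{f_F(q)-f_F(k)}{(k-q)^2-z^2}\\
&\qquad\qquad+(1-\cos\theta)(k+q)\frac{1-f_F(k)-f_F(q)}{(k+q)^2-z^2}\Bigg].
\end{aligned}
\tag{3}
$$

Here $\epsilon_\pm=\epsilon_k\pm\epsilon_q$, $\theta$ is the angle between $\mathbf k$ and $\mathbf q$, and $f_B$ and $f_F$ are the Bose and Fermi distributions. In each loop the first term describes scattering and the second pair creation. The ultraviolet divergence is independent of $z$ and is absorbed in the coupling. Subtracting the static value $\Delta_0(p)=\Delta(0,p)$ gives

$$
\Delta(z,p)=\Delta_0(p)+\frac{2z^2}{\pi}\int_0^\infty d\omega\,\frac{S(\omega,p)}{\omega^2-z^2},\qquad S=\frac{\mathrm{Im}\,\Delta(\omega+i0,p)}{\omega}\ge0 .
\tag{4}
$$

The real potential is $(C_F/N_c)\int_{\mathbf p}(1-\cos\mathbf p\cdot\mathbf r)/\Delta_0$, with $C_F=(N_c^2-1)/(2N_c)$. It is defined only when there is no static Landau pole, and we therefore assume $\Delta_0(p)>0$. Since $\Delta_0$ tends to a positive constant at $p\to0$ and grows like $(11-2N_f/N_c)\,p^2\ln p^2/(48\pi^2)$ at large $p$, the assumption holds for all couplings below a critical one, and it implies

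$$
\Delta_0(p)\ge c\,(1+p^2)\ln(2+p).
\tag{5}
$$

In all estimates we use units $M=1$ and denote by $c$ and $C$ positive constants independent of momentum, frequency and time.

In Coulomb gauge only $D_{00}$ contributes to the potential. The exponentiated one-gluon exchange [2,3] gives for the modulus of the Wilson loop

$$
\begin{aligned}
\ln|W(t,r)|&=-\frac2\pi\int_0^\infty d\omega\,\frac{1-\cos\omega t}{\omega^2}\,\Gamma(\omega,r),\\
\Gamma(\omega,r)&=\frac{2C_FT}{N_c}\int_{\mathbf p}(1-\cos\mathbf p\cdot\mathbf r)\,\frac{\rho(\omega,p)}{\omega},
\end{aligned}
\tag{6}
$$

with the spectral function $\rho=-\mathrm{Im}\,[1/\Delta(\omega+i0,p)]$. As in Ref. [12], we keep the part $2T/\omega$ of the thermal factor $\coth(\omega/2T)$. For each momentum the remainder gives a term bounded in $t$, which only normalizes the loop. The imaginary potential averaged over the time $t$ is $V_I(t,r)=t^{-1}\ln|W|$, or

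$$
V_I=-\int_0^\infty dx\,K(x)\,\Gamma(\eta x,r),\qquad K(x)=\frac2\pi\,\frac{1-\cos x}{x^2},\qquad \eta=\frac1t .
\tag{7}
$$

It is convenient to consider first the kernel with static denominators,

$$
\Gamma_0(\omega,r)=\frac{2C_FT}{N_c}\int_{\mathbf p}(1-\cos\mathbf p\cdot\mathbf r)\,\frac{S(\omega,p)}{\Delta_0^2(p)} .
\tag{8}
$$

The imaginary potential of Ref. [12], Eq. (15) there, is $-\Gamma_0(\omega\to0,r)$.

We now calculate $S=S_G+S_Q$. For every energy $E>M$ there are two gluon momenta,

$$
k_\pm(E)=\frac{\sqrt{E^2+M^2}\pm\sqrt{E^2-M^2}}{2},\qquad k_\pm|dk_\pm|=\frac{Ek_\pm^2}{R}\,dE,
\tag{9}
$$

with $R=\sqrt{E^4-M^4}$. Using $d^3\mathbf k=(2\pi/p)\,k\,dk\,q\,dq$, the scattering term in (3) reduces to a single integral,

$$
S_G=\frac1{16\pi p}\int_M^\infty dE\,\frac{(E+E')^2}{RR'}\,\frac{f_B(E)-f_B(E')}{\omega}\sum_{\sigma,\sigma'=\pm}w(k_\sigma,k'_{\sigma'},p).
\tag{10}
$$

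Primed quantities are taken at $E'=E+\omega$. The weight $w=k^2q^2(1+\cos^2\theta)$ equals

$$
w(k,q,p)=k^2q^2+\tfrac14(k^2+q^2-p^2)^2
$$

for $|k-q|<p<k+q$, and zero otherwise.

The pair term contributes only for $\omega>2M$. It follows from (10) by setting $E'=\omega-E$, restricting $E<\omega-M$, and replacing $(E+E')^2[f_B(E)-f_B(E')]$ by $(E-E')^2[1+f_B(E)+f_B(E')]/2$. For quarks the same steps give

$$
S_Q=\frac{N_f}{16\pi N_c\,p\,\omega}\int ds\,|s^2-p^2|\left[f_F\!\left(\frac{s-\omega}2\right)-f_F\!\left(\frac{s+\omega}2\right)\right],
\tag{11}
$$

where the range is $s>p$ for $\omega<p$ and $0<s<p$ for $\omega>p$.

While the quark part has the finite limit $S_Q(0,p)=N_f(\pi N_cp)^{-1}\int_{p/2}^\infty dk\,kf_F(k)$, the gluon part diverges. At small $x=E-M$ and $\omega$ one has $RR'\simeq4M^3\sqrt{x(x+\omega)}$. For $0<p<2m_G$ all four terms in (10) are allowed at threshold, and therefore

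$$
S_G(\omega,p)=\frac{M^3n(M)}{16\pi p}\left[1+\left(1-\frac{p^2}{M^2}\right)^2\right]\ln\frac M\omega+O(1),
\tag{12}
$$

with $n(E)=-df_B/dE=f_B(1+f_B)/T$. The integrand of (8) is nonnegative, so this divergence cannot cancel. The static imaginary potential of Ref. [12] is thus infinite for all $T,m_G,r>0$.

Only the neighborhood of the minimum enters (12). For any dispersion with $\epsilon_k\simeq M+(k-k_0)^2/(2m^*)$ and $k_0>0$, the same calculation gives the coefficient $m^*k_0^2\,n(M)(1+\cos^2\theta)/(2\pi p)$ for $p<2k_0$.

To treat the Wilson loop we need the uniform bounds

$$
S\le\frac Cp\ln\frac2\omega\quad(\omega\le1),\qquad S\le C\left(p+\frac1p\right)\quad(\omega>1).
\tag{13}
$$

For quarks they follow from (11), where the square bracket is at most $C\omega e^{-s/2T}$ for $\omega\le1$, at most $e^{-(s-p)/2T}$ for $\omega<p$, and always below one. For gluons we use $w\le2k^2k'^2$ and $k_\pm\le E$. When $\omega\le1$, the integrand of (10) is bounded by a polynomial times $e^{-x/T}/\sqrt{x(x+\omega)}$, which gives the first inequality. The pair term with $\omega\le4$ is below $C/p$, because $\int dE/\sqrt{(E-1)(E'-1)}=\pi$.

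In the remaining cases we can take $E'\ge\max(E,2)$, so that $R'\ge cE'^2$. On the lower branch $k_-'^2\le1/E'^2$, and both terms are below $C/p$. On the upper branch $k'_+\ge E'-1$, and the triangle condition requires $E'-E<p+1$. The scattering term is then below $C(p+1)/p$. In the pair term the range of $E$ is shorter than $p+1$ and $(E'-E)^2\le\omega(p+1)$, which gives $C(p+1)^2/p$. This establishes (13).

The expansion of $\Gamma_0$ is obtained by integrating over $p$ first. For $\omega<2M$ its gluon part is

$$
\begin{aligned}
\Gamma_0^G&=\frac{C_FT}{16\pi^3N_c}\int_M^\infty dE\,\frac{(E+E')^2}{RR'}\,\frac{f_B(E)-f_B(E')}{\omega}\sum_{\sigma,\sigma'}Y(k_\sigma,k'_{\sigma'}),\\
Y(k,q)&=\int_{|k-q|}^{k+q}dp\,p\,w(k,q,p)\,\frac{1-j_0(pr)}{\Delta_0^2(p)},
\end{aligned}
\tag{14}
$$

with $j_0(x)=\sin x/x$. We write it as $\int_0^\infty dx\,h(x,\omega)/\sqrt{x(x+\omega)}$ and define $A=h(0,0)$.

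The function $h$ is continuous and decays exponentially in $x$. Since $Y$ is locally Lipschitz continuous, (9) gives $|h-A|\le C\sqrt{x+\omega}$ for $x<M$. After subtracting $A$ in this range, the integrand is bounded by $C/\sqrt x$, and the limit $\omega\to0$ can be taken under the integral. The subtracted term is $2A\,\mathrm{arsinh}\sqrt{M/\omega}$. Adding the quark part, which converges because $S_Q\le C/p$, we find

$$
\Gamma_0(\omega,r)=A(r)\ln\frac{4M}{\omega}+B(r)+o(1),
\tag{15}
$$

with

$$
\begin{aligned}
A(r)={}&\frac{C_FT\,M^3n(M)}{16\pi^3N_c}\int_0^{2m_G}dp\,p\left[1+\left(1-\frac{p^2}{M^2}\right)^2\right]\frac{1-j_0(pr)}{\Delta_0^2(p)},\\
B(r)={}&\int_M^\infty dE\left[\frac{C_FT}{4\pi^3N_c}\,\frac{E^2n(E)}{E^4-M^4}\sum_{\sigma,\sigma'}Y(k_\sigma,k_{\sigma'})-\frac{A(r)\,\Theta(2M-E)}{E-M}\right]\\
&+\frac{C_FN_fT}{\pi^3N_c^2}\int_0^\infty dp\,p\,\frac{1-j_0(pr)}{\Delta_0^2(p)}\int_{p/2}^\infty dk\,kf_F(k),
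\end{aligned}
\tag{16}
$$

where $\Theta$ is the step function. All the integrals converge, and $A(r)>0$.

We now turn to the full kernel $\Gamma$. Its denominator $|\Delta|^2$ contains the singular function $S$ too, and it is far from static for $p\lesssim\omega$. We show that this changes neither $A$ nor $B$. Let us introduce the difference $\delta=\rho/\omega-S/\Delta_0^2$ and the notation

$$
\langle X\rangle=\frac2\pi\int_0^\infty d\omega\,\frac{\eta\,X(\omega)}{\omega^2+\eta^2},\qquad y=\frac{\eta\langle S\rangle}{\Delta_0}.
\tag{17}
$$

Equation (4) gives $\Delta(i\eta,p)=\Delta_0(1-y)$. Since $K(x)\le C/(1+x^2)$, it is enough to bound $\langle|\delta|\rangle$. We take $y<1$ and verify this condition below.

An upper bound on $\langle\delta\rangle$ comes from a sum rule. By (4), both $\Delta$ and $-1/\Delta$ map the upper half plane of $\zeta=z^2$ into itself. The Nevanlinna theorem [18] then states

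$$
-\frac1\Delta=c_0+c_1\zeta+\int d\nu(s)\left[\frac1{s-\zeta}-\frac{s}{1+s^2}\right],
$$

with real $c_0$, $c_1\ge0$ and a positive measure $\nu$, equal to $\rho\,ds/\pi$ for $s=\omega^2>0$. Because $\Delta\ge\Delta_0(1-y)>0$ for $-\eta^2\le\zeta\le0$, the measure vanishes on this interval. Taking the difference between its end points,

$$
\frac1{\Delta(i\eta,p)}-\frac1{\Delta_0}=c_1\eta^2+\int\frac{\eta^2\,d\nu(s)}{s(s+\eta^2)}\ \ge\ \eta\left\langle\frac\rho\omega\right\rangle .
\tag{18}
$$

A Landau ghost at $s<-\eta^2$, if present, contributes positively and does not affect the inequality. Hence $\langle\delta\rangle\le\Delta_0^{-2}\langle S\rangle\,y/(1-y)$.

For the negative part $\delta_-=\max(-\delta,0)$ we write (4) as $\Delta_0-\Delta=(-iz)(-iL)$, with $L(z)=\pi^{-1}\int_{-\infty}^\infty d\omega\,S(|\omega|)/(\omega-z)$ integrated symmetrically. Both factors have a positive real part for $\mathrm{Im}\,z>0$. The harmonic function $\mathrm{Re}\,(\Delta_0-\Delta)^{1/3}$ is therefore at least $|\Delta_0-\Delta|^{1/3}/2$. For a positive harmonic function, the Poisson average (17) of the boundary values cannot exceed the value at $z=i\eta$. With $u=|\Delta-\Delta_0|/\Delta_0$ this means

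$$
\langle u^{1/3}\rangle\le2y^{1/3}.
\tag{19}
$$

From $|\Delta|\le\Delta_0(1+u)$ we have $\Delta_0^2\,\delta_-\le S\min(1,2u)\le S\,(2u)^{1/6}$. The Cauchy-Schwarz inequality and $|\delta|=\delta+2\delta_-$ now lead to

$$
\langle|\delta|\rangle\le\frac{\langle S^2\rangle^{1/2}}{\Delta_0^2}\left[\frac y{1-y}+4y^{1/6}\right].
\tag{20}
$$

It remains to control $y$. With $\ell=\ln(1/\eta)$, the bounds (5) and (13) give $\langle S^2\rangle^{1/2}\le C\ell\,(p+1/p)$ and $y\le C\eta\ell/p$. Thus $y\to0$ uniformly for $p$ above any fixed $p_1$.

For $p<p_1$ we note that all terms in (3) are positive at $z=i\eta$. In the gluon scattering term we keep only momenta $2m_G<k<3m_G$ within an angle $\pi/4$ of $\mathbf p$. There $\epsilon_-\ge cp$, and the contribution is at least $cp^2/(p^2+\eta^2)$. The pair terms with $k>1$ carry the factors $\epsilon_-^2$ and $1-\cos\theta$. Together with the first term of (2), which renormalizes them, they are $O(p^2)$. Dropping the other positive terms and choosing $p_1$ small, we obtain $\Delta(i\eta,p)\ge cp^2/(p^2+\eta^2)$.

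For small $\eta$ we therefore have $y<1$ and $1/(1-y)\le C(1+\eta^2/p^2)$ at all momenta. The error made by replacing $\Gamma$ with $\Gamma_0$ in (7) is at most

$$
C\ell\int_0^\infty dp\,\frac{(p+p^3)\min(1,p^2r^2)}{\Delta_0^2(p)}\left[\frac{\eta\ell}p\left(1+\frac{\eta^2}{p^2}\right)+\left(\frac{\eta\ell}p\right)^{1/6}\right]=O\!\left(\eta^{1/6}\ell^{7/6}\right).
\tag{21}
$$

The integral converges at both ends, and the error vanishes for $\eta\to0$.

We can now insert (15) into (7). By (5) and (13) the remainder in (15) is bounded for $\omega\le1$ and grows at most logarithmically beyond, so its average tends to zero. This gives

$$
V_I=-A(r)\left[\ln\frac{4M}\eta-\int_0^\infty dx\,K(x)\ln x\right]-B(r)+o(1)
\tag{22}
$$

for any normalized weight with $0\le K\le C/(1+x^2)$. For the weight in (7), the Mellin transform is $\int_0^\infty dx\,x^sK=1+(1-\gamma_E)s+O(s^2)$, with Euler's constant $\gamma_E$. We thus obtain the late-time law

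$$
\boxed{\;V_I(t,r)=\frac{\ln|W(t,r)|}{t}=-A(r)\left[\ln\!\left(4\sqrt2\,m_Gt\right)+\gamma_E-1\right]-B(r)+o(1).\;}
\tag{23}
$$

No HTL expansion or weak-coupling limit has been made, and neither $A$ nor $B$ contains an infrared regulator.

To compare with the HTL potential in closed form, we consider the limit $g\to0$ at fixed $m_G/T$ and fixed $m_Dr$, with $g$ renormalized at the scale $M$. The Debye mass follows from (3),

$$
m_D^2=g^2N_c\chi_0,\qquad \chi_0=\frac{N_fT^2}{6N_c}+\frac1{\pi^2}\int_0^\infty dk\,k^2\,n(\epsilon_k),
\tag{24}
$$

and at small momentum $\Delta_0=(p^2+m_D^2)[1+O(p)]/(g^2N_c)$.

We need $S_G$ for $\omega\ll p\ll M$. In the variables $d=k-q$ and $s=\sqrt{kq}$, the identity $\epsilon_k^2-\epsilon_q^2=(k^2-q^2)(1-m_G^4/s^4)$ gives

$$
\epsilon_k-\epsilon_q=d\,v_s\,[1+O(p^2)],\qquad v_s=\frac{\partial\epsilon_s}{\partial s}.
$$

This is uniform for $m_G/2<s<2m_G$, including the point $v_s=0$. To the same accuracy the Jacobian and the other factors can be taken at $k=q=s$ and $\theta=0$. Integrating the energy $\delta$ function over $|d|<p$ gives $1/|v_s|$ when $p|v_s|>\omega$. Outside this range of $s$ the integrand of (10) is regular, only $\sigma=\sigma'$ survives, and the limit can be taken directly. Therefore

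$$
2\pi p\,S_G=\int_{|v_s|>\omega/p}ds\,\frac{s^2\,n(\epsilon_s)}{|v_s|}+o(1)+O\!\left(p^2\ln\frac p\omega\right).
\tag{25}
$$

In terms of the energy, the lower limit is $E-M\simeq M\omega^2/(8p^2)$. Using (9) and $k_+^4+k_-^4=E^4-M^4/2$ and adding the quarks, we find, with the same remainder,

$$
\begin{aligned}
S&=\frac{\pi\chi_0}{2p}\left[\lambda_1\ln\frac{2\sqrt2\,p}{\omega}+\lambda_2\right],\qquad \lambda_1=\frac{M^3n(M)}{4\pi^2\chi_0},\\
\lambda_2&=\frac{N_fT^2}{6N_c\chi_0}+\frac1{\pi^2\chi_0}\int_M^\infty dE\left[E^2n(E)\,\frac{E^4-M^4/2}{E^4-M^4}-\frac{M^3n(M)\,\Theta(2M-E)}{8(E-M)}\right].
\end{aligned}
\tag{26}
$$

For given $N_c$ and $N_f$, the two numbers $\lambda_1$ and $\lambda_2$ depend only on $m_G/T$.

Since the decay time grows when $g\to0$, the two limits must be taken together. We consider $g^3\le\eta\le g^{7/4}$. The coupling enters $\Delta$ only through the positive term $p^2/(g^2N_c)$. The bounds on $y$ and $1/(1-y)$ are therefore uniform in $g$, and (5) improves to $\Delta_0\ge c\,[1+p^2/g^2+p^2\ln(2+p)]$. Rescaling $p$ by $g$ shows that the error (21) is $O(g^2\ell\,(\eta\ell/g)^{1/6})=o(g^2)$.

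In $\Gamma_0$, by (13), the regions $p<g^{5/4}$ and $p>g^{1/2}$ contribute $O(g^3\ell)$ to the potential, and frequencies $\omega>g^{3/2}$ contribute $O(g^{9/4}\ell)$. In the remaining region both $p$ and $\omega/p$ tend to zero uniformly, and (26) applies. The result is

$$
\begin{aligned}
V_I(t,r)&=-\frac{g^2C_FT}{4\pi}\Big\{\Big[\lambda_1\ln\!\big(2\sqrt2\,e^{\gamma_E-1}m_Dt\big)+\lambda_2\Big]\phi(m_Dr)+\lambda_1\psi(m_Dr)+o(1)\Big\},\\
\phi(x)&=2\int_0^\infty dz\,\frac{z\,[1-j_0(zx)]}{(z^2+1)^2},\qquad \psi(x)=2\int_0^\infty dz\,\frac{z\ln z\,[1-j_0(zx)]}{(z^2+1)^2}.
\end{aligned}
\tag{27}
$$

For $m_G/T\to0$ one has $\lambda_1\to0$, $\lambda_2\to1$ and $m_D^2\to g^2T^2(N_c/3+N_f/6)$. The expression then reduces to the HTL potential $-g^2C_FT\phi(m_Dr)/(4\pi)$ [2], which checks the normalization.

Following Ref. [17], we define the decay time $t_*$ by $|W(t_*,r)|=1/e$. According to (27), $-\ln|W|$ tends to zero at $t=g^{-7/4}$ and to infinity at $t=g^{-3}$, so $t_*$ lies in the range where (27) holds. The same equation gives $|W|\to e^{-t/t_*}$ at fixed $t/t_*$. The decay is thus governed by the time-independent potential $V_I(r)=-1/t_*$, and solving for $t_*$ yields

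$$
\boxed{\;V_I(r)=-A_0(r)\left[\mathcal W\!\left(\frac{\Omega(r)}{A_0(r)}\right)+o(1)\right],\;}
\tag{28}
$$

$$
A_0=\frac{g^2C_FT}{4\pi}\,\lambda_1\phi(m_Dr),\qquad \Omega=2\sqrt2\,m_D\exp\left[\gamma_E-1+\frac{\lambda_2}{\lambda_1}+\frac{\psi(m_Dr)}{\phi(m_Dr)}\right],
$$

where $\mathcal W$ is the Lambert function, $\mathcal W(x)e^{\mathcal W(x)}=x$.

Since $\Omega/A_0\sim1/g$, the ratio of (28) to the HTL potential at the same $m_Dr$ grows like $\lambda_1\ln(1/g)$. The physics can be read from (25). The Debye mass counts the thermal charges, while the Landau damping weights each of them with its inverse velocity. For massless partons the two are locked together. Gribov gluons are slowest exactly where their occupation number is largest, and the average of the inverse velocity diverges. For a pure gluon gas with $T\ll M$, a Gaussian integration in (24) gives $\lambda_1\simeq\sqrt{M/(2\pi T)}$.

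The divergence is slow at the temperatures reached in nuclear collisions. Take $T=0.35$ GeV and $m_G\approx0.3$ GeV, the values quoted in Ref. [12], and $N_f=N_c=3$. The coefficient of the logarithm in (12) at small $p$ is then about $5\%$ of the HTL value $S=\pi T^2/(4p)$. A numerical integration with finite energy resolution can therefore look stable, although its result depends on that resolution.

Our results hold within the one-loop chain approximation (2)–(6) in Coulomb gauge. They do not cover the Landau-gauge propagator with complex poles used in Ref. [13]. The limit leading to (28) also differs from $T\to\infty$, where the gap equation gives $m_G\sim g^2T$ [9] and the logarithm is suppressed.

The approximation contains neither a collisional gluon width nor the singlet-octet energy gap [4,19], and both are expected to stop the growth in (23). If such an effect is modeled by a spread $\eta$ of the energy transfer, (22) gives the resulting static potential, but we have not calculated this spread. Since the gluon width is itself of order $g^2T$ up to logarithms, it can change the constant under the logarithm in (28).

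In summary, we derived the imaginary heavy-quark potential in the Coulomb-gauge GZ approach with the full frequency dependence of the resummed propagator. The minimum of the gluon dispersion makes the previously used static expression infinite. It is replaced by the law (23), whose two coefficients are given in (16) for any temperature, Gribov mass and distance at which the real potential exists. At weak coupling and fixed $m_G/T$ the decay of the Wilson loop defines the finite potential (28), which exceeds the HTL one by a logarithm of the coupling because of the Landau damping on slow gluons.

**References**

[1] N. Brambilla, A. Pineda, J. Soto and A. Vairo, Rev. Mod. Phys. **77**, 1423 (2005).

[2] M. Laine, O. Philipsen, P. Romatschke and M. Tassler, JHEP **03**, 054 (2007).

[3] A. Beraudo, J. P. Blaizot and C. Ratti, Nucl. Phys. A **806**, 312 (2008).

[4] N. Brambilla, J. Ghiglieri, A. Vairo and P. Petreczky, Phys. Rev. D **78**, 014017 (2008).

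[5] M. E. Carrington, C. Manuel and J. Soto, Phys. Rev. Lett. **134**, 011905 (2025).

[6] R. N. Larsen, P. Petreczky, J. L. Dasilva Golan and J. H. Weber, arXiv:2610.40220.

[7] Y. Akamatsu, J. P. Blaizot and M. A. Escobedo, arXiv:2612.02109.

[8] V. N. Gribov, Nucl. Phys. B **139**, 1 (1978).

[9] D. Zwanziger, Nucl. Phys. B **323**, 513 (1989); Phys. Rev. D **76**, 125014 (2007).

[10] G. Burgio, M. Quandt and H. Reinhardt, Phys. Rev. Lett. **102**, 032002 (2009).

[11] M. Golterman, J. Greensite, S. Peris and A. P. Szczepaniak, Phys. Rev. D **85**, 085016 (2012).

[12] W. Wu, G. Huang, J. Zhao and P. Zhuang, arXiv:2207.05402.

[13] M. Debnath, R. Ghosh and N. Haque, arXiv:2305.16250.

[14] R. Barrera and G. Baym, Phys. Rev. A **6**, 1558 (1972).

[15] J. Hutchinson and J. Maciejko, arXiv:1706.03130.

[16] E. Braaten, R. D. Pisarski and T. C. Yuan, Phys. Rev. Lett. **64**, 2242 (1990); M. G. Mustafa and M. H. Thoma, arXiv:hep-ph/0201060.

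[17] J. P. Blaizot and E. Iancu, Phys. Rev. Lett. **76**, 3080 (1996).

[18] W. F. Donoghue, *Monotone Matrix Functions and Analytic Continuation* (Springer, Berlin, 1974).

[19] J. P. Blaizot and M. A. Escobedo, Phys. Rev. D **98**, 074007 (2018).
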